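\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcounter{problemcounter}
\newcommand{\problem}[4]{\par\medskip\stepcounter{problemcounter}%
\noindent\textbf{Problem \arabic{problemcounter}} (\textsc{#1}).\par\nopagebreak
\begin{tabular}{p{2.3cm}p{11.5cm}}
\textsc{Instance}: & #2\\
\textsc{Parameter}: & #3\\
\textsc{Question}: & #4
\end{tabular}\par\medskip}
\DeclareMathOperator{\er}{er}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the $W[P]$-Completeness of Erasability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The erasability problem asks how many triangles have to be deleted from a $2$-complex before it collapses to a graph. Burton, Lewiner, Paix\~ao and Spreer showed that it is $W[P]$-complete in the number of deleted triangles, even for pure, strongly connected complexes which embed in $\mathbb{R}^3$.

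We give a simpler proof of this theorem, with all three restrictions. The reduction uses copies of a single sphere, arranged around a line like the segments of an orange. Each implication of a \textsc{Minimum Axiom Set} instance is encoded by one edge on this line. Correctness is a count of the triangles at that edge, and the embedding is given by two explicit formulas.
\end{abstract}

\noindent\textbf{Keywords}: discrete Morse theory, parameterized complexity, $W[P]$-completeness, erasability, collapsibility, embeddability

\section{Introduction}

Forman's discrete Morse theory~\cite{Forman} replaces a simplicial complex by a homotopy equivalent complex with one cell for each critical simplex of a \emph{Morse matching}. In dimension two, minimizing the number of critical simplexes comes down to the \emph{erasability problem}: delete as few triangles as possible so that the others can be removed, one at a time, through free edges. E\u{g}ecio\u{g}lu and Gonzalez~\cite{EG} proved this problem NP-complete, and Joswig and Pfetsch~\cite{JP} used it to show that optimal Morse matchings are NP-hard to find.

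Burton, Lewiner, Paix\~ao and Spreer~\cite{BLPS} determined its parameterized complexity. With the number of deleted triangles as parameter, erasability is $W[P]$-complete, even for pure, strongly connected complexes embeddable in $\mathbb{R}^3$. Their reduction starts from \textsc{Minimum Axiom Set}. It represents a sentence by a punctured sphere, and an implication with $p$ premises by $2p$ nested tubes. The analysis moves deleted triangles out of the tubes and then follows the erasing process. The embeddability of the resulting network of tubes is stated and illustrated by figures, without a separate proof.

Later reductions are built from modified dunce hats. Bauer, Rathod and Spreer~\cite{BRS} treat the related expansion height problem with one such complex per sentence, gluing a free edge of the conclusion to an interior edge of each premise. Bauer and Rathod~\cite{BR} use them to encode monotone circuits, and recover the $W[P]$-hardness of erasability along with stronger inapproximability results. These theorems are not stated for complexes in $\mathbb{R}^3$.

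In this article we give a short proof of the full $W[P]$-completeness theorem (Theorems~\ref{thm:member} and~\ref{thm:hard}). We keep the source problem and the membership reduction from~\cite{BLPS}, and we glue sentences directly along edges as in~\cite{BRS}. The new point is that \emph{all glued edges can lie on one line}. Each sentence is then a sphere in its own wedge around that line, and nothing has to be routed through space. To give a sphere a single free edge on the line, we delete a triangle and contract its other two edges. Thus there are no tubes, dunce hats or implication gadgets. Nor do we modify solutions: the obstructions to erasing the complex turn out to be exactly the obstructions to deriving the sentences.

The paper~\cite{BLPS} also gives an algorithm for inputs of bounded treewidth, which Philip and V{\aa}gset~\cite{PV} have already simplified and improved. We claim no new idea for that result. For completeness, Section~\ref{sec:tw} records their argument with its five transition rules merged into one.

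\section{Preliminaries}

\paragraph*{Complexes}
All complexes are finite. A $2$-dimensional simplicial complex is \emph{pure} if every simplex lies in a triangle. It is \emph{strongly connected} if one can walk from any triangle to any other by crossing edges. It is \emph{embeddable in $\mathbb{R}^3$} if its underlying space has a continuous injection into $\mathbb{R}^3$. (For $2$-complexes this is equivalent to piecewise linear embeddability; see~\cite[Section~1]{Carmesin}.)

\paragraph*{Erasability}
An edge is \emph{free} if it lies in exactly one triangle. An \emph{erasing step} removes a triangle which currently has a free edge, and a complex is \emph{erasable} if such steps can remove all its triangles. We write $\er(\Delta)$ for the least size of a set $\Delta_0$ of triangles such that $\Delta\setminus\Delta_0$ is erasable.

\problem{Erasability}{A simplicial complex $\Delta$ of dimension $2$.}{An integer $k\ge 0$.}{Does $\er(\Delta)\le k$ hold?}

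\paragraph*{Axiom sets}
Let $S$ be a finite set of \emph{sentences} and $R$ a set of \emph{rules} $(U,s)$, with \emph{premises} $U\subseteq S$ and \emph{conclusion} $s\in S$. Starting from a set $S_0\subseteq S$, we may repeatedly \emph{derive} the conclusion of a rule whose premises have all been obtained. If this yields all of $S$, then $S_0$ is an \emph{axiom set}. We write $\ax(S,R)$ for the least size of an axiom set.

\problem{Minimum Axiom Set}{Sentences $S$ and rules $R$.}{An integer $k\ge 0$.}{Does $\ax(S,R)\le k$ hold?}

\noindent
Requiring $k\ge1$ gives an equivalent problem, since adding a sentence which occurs in no rule raises $\ax(S,R)$ by one.

\paragraph*{Obstructions}
A set $C$ of triangles is a \emph{core} if no edge lies in exactly one triangle of $C$. A set $B$ of sentences is \emph{unfounded} if every rule with conclusion in $B$ has a premise in $B$. Both notions are standard, the first in the study of collapsibility~\cite{ALLM,LN} and the second in logic programming~\cite{VRS}, and so is the following observation.

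\begin{lemma}\label{lem:hit}
The number $\er(\Delta)$ is the least size of a set of triangles meeting every non-empty core. The number $\ax(S,R)$ is the least size of a set of sentences meeting every non-empty unfounded set.
\end{lemma}

\begin{proof}
If $\Delta_0$ misses a non-empty core $C$, then no triangle of $C$ can be the first one of $C$ to be erased, so $\Delta\setminus\Delta_0$ is not erasable. Conversely, if erasing $\Delta\setminus\Delta_0$ gets stuck, the remaining triangles form a non-empty core missing $\Delta_0$.

Likewise, if $S_0$ misses a non-empty unfounded set $B$, then no sentence of $B$ can be the first one of $B$ to be derived. Conversely, the sentences which cannot be obtained from $S_0$ form an unfounded set missing $S_0$.
\end{proof}

\section{$W[P]$-completeness of erasability}

We give reductions in both directions between the two problems. They run in polynomial time and leave $k$ unchanged, so they are parameterized reductions, written $\le_{FPT}$. As in~\cite{BLPS}, the only result we need from complexity theory is the following.

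\begin{theorem}[see {\cite[p.~473]{DF}}]\label{thm:mas}
\textsc{Minimum Axiom Set} is complete for $W[P]$ under parameterized reductions.
\end{theorem}

\begin{theorem}\label{thm:member}
We have \textsc{Erasability} $\le_{FPT}$ \textsc{Minimum Axiom Set}. In particular, \textsc{Erasability} belongs to $W[P]$.
\end{theorem}

\begin{proof}
Let $S$ be the set of triangles of $\Delta$. For each triangle $t$ and each edge $e$ of $t$, take the rule whose conclusion is $t$ and whose premises are the other triangles containing $e$. The unfounded sets are precisely the cores, so $\ax(S,R)=\er(\Delta)$ by Lemma~\ref{lem:hit}.
\end{proof}

For the opposite direction, fix an instance with $S\ne\emptyset$ and rules $(U_1,s_1),\dots,(U_m,s_m)$. A rule with $s_r\in U_r$ derives nothing new, so we assume that there is none.

\begin{definition}[The gadget and the complex $\Delta$]\label{def:complex}
Take a tetrahedron and call one of its edges $\ell$ the \emph{axis}. In a face containing $\ell$, draw pairwise disjoint small triangles $t_0,\dots,t_m$, where $t_r$ has one edge $e_r$ on $\ell$ (Figure~\ref{fig:gadget}). Add diagonals to obtain a triangulation $\Sigma$ of the boundary of the tetrahedron. Now take a copy $\Sigma_s$ of this sphere for each $s\in S$, and proceed as follows.
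\begin{enumerate}
\item \emph{Glue.} For $1\le r\le m$, identify the copies of $e_r$ in the spheres $\Sigma_u$ with $u\in U_r\cup\{s_r\}$. Identify the copies of $e_0$ in all the spheres. Each identification uses the identity map of $e_r$. We call the resulting edges $h_0,\dots,h_m$ the \emph{hinges}.
\item \emph{Puncture.} For $1\le r\le m$, delete the interior of the copy of $t_r$ in $\Sigma_{s_r}$. Let $V_r$ be the union of the two edges of this copy other than $h_r$, and contract $V_r$ to a point.
\end{enumerate}
Let $\Delta$ be the second barycentric subdivision of the resulting cell complex, and let $\Delta_s$ be the part of $\Delta$ which comes from $\Sigma_s$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0)--(3,2.6)--(6,0);
\foreach \x/\j in {1.2/0,2.55/1,3.9/2}{
  \filldraw[fill=gray!25] (\x,0)--++(0.45,0.9)--++(0.45,-0.9)--cycle;
  \node at (\x+0.45,0.3) {$t_{\j}$};
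  \node[below] at (\x+0.45,0) {$e_{\j}$};}
\draw[very thick] (0,0)--(6,0) node[right] {$\ell$};
\begin{scope}[shift={(10,1.1)},thick]
\draw (0,0)--(115:1.7)--(155:1.7)--cycle;      \node at (135:1.15) {$a$};
\draw (0,0)--(205:1.7)--(245:1.7)--cycle;      \node at (225:1.15) {$b$};
\draw (0,0)--(65:1.7)--(25:1.7)--(25:0.8);     \node at (45:1.15) {$s$};
\draw (315:0.45)--(295:1.7)--(335:1.7)--cycle; \node at (315:1.2) {$c$};
\fill (0,0) circle (2pt);
\node at (-0.6,0) {$h_r$};
\end{scope}
\end{tikzpicture}
\caption{Left: a face of the tetrahedron. Right: a schematic cross-section perpendicular to the axis at the hinge of the rule $(\{a,b\},s)$, before $V_r$ is contracted. Each premise reaches the hinge twice, the conclusion reaches it once, and any other sentence $c$ avoids it.}
\label{fig:gadget}
\end{figure}

The contraction in Step~2 is a topological quotient. It turns $h_r$ into a loop and the two triangles next to $V_r$ into bigons, and it does not merge any edges. After one barycentric subdivision every triangle has three distinct vertices: an old vertex, the midpoint of an edge and the center of a face. The complex is then regular, so the second subdivision $\Delta$ is a simplicial complex. It has $O(|S|(m+1))$ triangles and can be written down in polynomial time.

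\begin{lemma}\label{lem:cores}
The complex $\Delta$ is pure and strongly connected. Its cores are exactly the triangle sets of the unions $\bigcup_{s\in B}\Delta_s$ with $B\subseteq S$ unfounded.
\end{lemma}

\begin{proof}
Every edge of a sphere has a face on each of its two sides. Deleting $t_r$ removes one of these faces from $h_r$ and from the two edges of $V_r$, and the latter two edges then disappear. Subdividing preserves these counts, and each new edge inside a face has two sides. Hence:
\begin{itemize}
\item[(a)] an edge of $\Delta$ not contained in a hinge lies in exactly two triangles, both in the same $\Delta_s$;
\item[(b)] an edge in $h_0$ lies in exactly two triangles of every $\Delta_s$;
\item[(c)] an edge in $h_r$, $r\ge1$, lies in one triangle of $\Delta_{s_r}$, in two triangles of $\Delta_u$ for each $u\in U_r$, and in no others.
\end{itemize}
Without its hinges, $\Delta_s$ is a sphere minus finitely many disjoint closed triangles and edges, which is a connected surface. So any two triangles of $\Delta_s$ are joined by a walk crossing only edges of type~(a). Together with (b), this shows that $\Delta$ is strongly connected. It is pure because every vertex lies on an edge and every edge lies in a triangle.

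A core contains both or neither of the triangles at an edge of type (a). Hence every core has the form $\bigcup_{s\in B}\Delta_s$ for some $B\subseteq S$. By (a)--(c), an edge lies in exactly one triangle of such a union if and only if it belongs to a hinge $h_r$, $r\ge 1$, with $s_r\in B$ and $U_r\cap B=\emptyset$. So the union is a core if and only if $B$ is unfounded.
\end{proof}

It remains to carry out Steps~1 and~2 inside $\mathbb{R}^3$. Contracting an edge which is not a loop is well known to preserve embeddability (see~\cite{Carmesin}); in our case a formula does it.

\begin{lemma}\label{lem:embed}
The complex $\Delta$ is embeddable in $\mathbb{R}^3$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Rotate a thin tetrahedron about its axis $\ell$ to obtain tetrahedra $T_s$, $s\in S$, any two of which meet only in $\ell$. Regard $\Sigma_s$ as the boundary of $T_s$. Let $c_s$ be the barycenter of $T_s$, and let $A_s\subset\Sigma_s$ be the union of $t_0$ and the triangles $t_r$ with $s\in U_r\cup\{s_r\}$. Push the rest of $\Sigma_s$ inwards by
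\[
f_s(x)=c_s+\frac{x-c_s}{1+\dist(x,A_s)} .
\]
This map is injective, since each ray from $c_s$ meets $\Sigma_s$ once. It fixes $A_s$ and sends every other point into the interior of $T_s$. Therefore the images of distinct spheres $\Sigma_s$ and $\Sigma_u$ meet exactly in $A_s\cap A_u\cap\ell$, the union of their common hinges. This embeds the complex obtained in Step~1.

\emph{Step 2.} Each $V_r$ lies in $A_{s_r}$, so it still consists of two straight segments with a common endpoint $v_r$. The sets $V_r$ are pairwise disjoint. Choose $\varepsilon>0$ such that their closed $\varepsilon$-neighborhoods $N_r$ are pairwise disjoint too, and define a continuous map $g\colon\mathbb{R}^3\to\mathbb{R}^3$ by
\[
g(x)=v_r+\frac{\dist(x,V_r)}{\varepsilon}\,(x-v_r)\quad\text{for }x\in N_r,
\qquad g(x)=x\quad\text{elsewhere}.
\]
Scaling towards $v_r$ maps $V_r$ into itself and does not increase distances, so $\dist(x,V_r)$ is non-decreasing along each ray from $v_r$. Hence $g(N_r)\subseteq N_r$, and along each such ray $\|g(x)-v_r\|$ is positive and strictly increasing on $N_r\setminus V_r$. Thus $g$ contracts each $V_r$ to a point and identifies nothing else. Applied to the punctured complex, it induces a continuous injection of $\Delta$ into $\mathbb{R}^3$.
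\end{proof}

\begin{theorem}\label{thm:hard}
We have \textsc{Minimum Axiom Set} $\le_{FPT}$ \textsc{Erasability}, by a reduction which produces only pure, strongly connected $2$-dimensional simplicial complexes embeddable in $\mathbb{R}^3$. Consequently, \textsc{Erasability} is $W[P]$-complete, both in general and on such complexes.
\end{theorem}

\begin{proof}
Map $(S,R,k)$ to $(\Delta,k)$, with $\Delta$ as in Definition~\ref{def:complex}. By Lemmas~\ref{lem:cores} and~\ref{lem:embed}, $\Delta$ has the stated properties. Label each triangle of $\Delta_s$ by $s$. By Lemma~\ref{lem:cores}, a set of triangles meets every non-empty core if and only if its set of labels meets every non-empty unfounded set. Since every sentence occurs as a label, Lemma~\ref{lem:hit} gives $\er(\Delta)=\ax(S,R)$. Completeness follows from Theorems~\ref{thm:mas} and~\ref{thm:member}.
\end{proof}

\section{Tractability in the treewidth}\label{sec:tw}

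This section is independent of the previous one. A \emph{tree decomposition} of a graph assigns a set $X_i$ of nodes, called a \emph{bag}, to each vertex $i$ of a tree. Both ends of each arc must lie in a common bag, and the bags containing any given node must form a non-empty subtree. The \emph{width} is $\max_i|X_i|-1$. We assume that the tree is rooted and that every vertex has at most two children, as holds for the nice decompositions used in~\cite{BLPS}.

A matching is \emph{alternating cycle-free} if no cycle alternates between matched and unmatched arcs. In~\cite{BLPS}, erasability is solved by computing a largest such matching in the incidence graph of edges and triangles, in time $O(4^{w^2+w}w^3\log(w)\,n)$. The better bound below, and the states used to prove it, are due to Philip and V{\aa}gset.

\begin{theorem}[\cite{PV}]
Given a simple bipartite graph $G$ on $n$ nodes and a tree decomposition of width at most $w$, $w\ge2$, with $O(n)$ bags, the largest size of an alternating cycle-free matching of $G$ can be found in time $2^{O(w\log w)}n$.
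\end{theorem}

\begin{proof}
Direct all arcs from one side of $G$ to the other. A matching is alternating cycle-free if and only if reversing its arcs creates no directed cycle, that is, if and only if it is the set of backward arcs of some linear order of the nodes.

Assign each arc to the highest bag containing both its ends. Let $G_i$ consist of the nodes and assigned arcs of all bags in the subtree rooted at $i$. Call an order of the nodes of $G_i$ \emph{valid} if its backward arcs in $G_i$ form a matching. Its \emph{value} is the size of this matching. Its \emph{state} is $(\pi,Y)$, where $\pi$ is its restriction to $X_i$ and $Y$ is the set of matched nodes in $X_i$. Working upwards, we tabulate the largest value of each state that occurs. The answer is the largest value at the root.

At $i$, try every order $\pi$ of $X_i$ together with one tabulated state $(\pi_j,Y_j)$ for each child $j$. Let $M$ be the set of arcs assigned to $X_i$ which are backward in $\pi$. Accept the choice if each $\pi_j$ agrees with $\pi$ on $X_i\cap X_j$, and the sets $Y_j$ and the arcs of $M$ are pairwise disjoint as sets of nodes. Let $Y$ be the part of their union lying in $X_i$. The choice offers the state $(\pi,Y)$, with value $|M|$ plus the values of the chosen states.

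Every valid order of $G_i$ restricts to an accepted choice with the same state and at least the same value. Conversely, given an accepted choice, take orders of the graphs $G_j$ attaining the tabulated values. The graph $G_j$ meets $X_i$ and the graph of the other child only within $X_i\cap X_j$. So we can insert its remaining nodes into the gaps of $\pi$, respecting their order, and obtain a common extension of all the orders. By the disjointness condition, this extension is valid and has the offered state and value.

There are at most $((w+1)!\,2^{w+1})^3$ choices per bag, each tested in time polynomial in $w$.
\end{proof}

\end{document}
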